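\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}

\begin{document}

\title{Boolean Class Semigroups of Integrally Closed Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives an elementary treatment of the Kabbaj--Mimouni theorem on integrally closed domains with Boolean class semigroup. As printed in 2003 the theorem is false, and its authors later added a hypothesis to one of its three conditions. In Section 3, we prove the corrected theorem in full from the equation $I^{2}=cI$ and textbook facts, with no use of the theories of stable and Clifford regular domains. Section 4 removes the added hypothesis: by the same method, it determines all integrally closed domains with Boolean class semigroup.
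\end{abstract}

\maketitle

\section{Introduction}

Consider an integral domain $R$ with quotient field $K$. The isomorphism classes of its nonzero fractional ideals form, under multiplication, the class semigroup ${\mathcal S}(R)$. The domain is Boole regular when every class is idempotent.

In 1994, Zanardo and Zannier \cite{ZZ} showed that, among integrally closed domains, only Pr\"ufer domains can have a Clifford class semigroup. In 1996, Bazzoni and Salce \cite{BS} computed the class semigroup of a valuation domain. Olberding \cite{O1} then identified the integrally closed stable domains with the strongly discrete Pr\"ufer domains of finite character, and Bazzoni \cite{Ba3} identified the integrally closed domains with Clifford class semigroup with the Pr\"ufer domains of finite character. In 2003, Kabbaj and Mimouni \cite[Theorem 3.2]{KM1} stated a Boolean counterpart. It asserts that three conditions on an integrally closed domain are equivalent: being Boole regular, being a strongly discrete Bezout domain of finite character, and being strongly stable. It adds that ${\mathcal S}(R)$ is then the semigroup of fractional overrings of $R$.

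That statement cannot be proved as printed. A valuation domain with value group $\R$ satisfies the first condition and neither of the other two (Example~\ref{ex}). The defect is known: Kabbaj and Mimouni published a corrigendum \cite{KM2}, and in the corrected theorem \cite[Corollary 2.12]{KM3} the first condition includes strong discreteness.

The purpose of this paper is to give a short proof of the corrected theorem and to settle the case it leaves out. Section 3 shows that ``\emph{for integrally closed domains, the strongly discrete Boole regular domains, the strongly discrete Bezout domains of finite character, and the strongly stable domains are the same}.'' It includes the description of ${\mathcal S}(R)$, and it obtains the Bezout property and finite character from Boole regularity alone. Section 4 shows that ``\emph{an integrally closed domain $R$ is Boole regular exactly when it is Bezout of finite character and $R_{P}$ has a complete value group for each nonzero idempotent prime $P$}.''

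The proof in \cite{KM1} relies on Olberding's theorem that stable domains have finite character \cite{O2}, and on either \cite{O1} or Bazzoni's determination of the idempotents and constituent groups of ${\mathcal S}(R)$ (see \cite{Ba2}). The later proof in \cite{KM3} uses both directions of the $t$-analogue of Bazzoni's theorem, together with trace ideals in the overring $(I:I)$. Halter-Koch \cite{HK} and Gabelli and Picozza \cite{GP} treat such questions within general theories of ideal systems and star operations. None of this is needed below. The main simplification is to avoid stability and Clifford regularity altogether. Those properties are expressed by colon ideals, which need not commute with localization. The equation $I^{2}=cI$ can be checked locally, and a global $c$ is simply a greatest common divisor of finitely many local ones.

Several ingredients are borrowed, although we prove each of them. The route to finite character, through a comaximal family and a locally principal ideal, comes from the solutions \cite{HMMT,HK,Mc,Z} of a conjecture of Bazzoni \cite{Ba1}; see the survey \cite{Ga}. In particular, Lemma~\ref{comax} is a case of \cite[Corollary 4]{DZ} and \cite[Proposition 1.6]{FPT}. We prove it by the familiar splitting argument that finds disjoint open sets in an infinite Hausdorff space. Lemma~\ref{bez} is contained in \cite[Proposition 2.3]{KM1}. Lemmas~\ref{primes} and \ref{val} are standard valuation theory (cf.\ \cite{AHP,KM3}), and collecting finitely many local generators is a classical device \cite[Lemma 37.3]{G}. As for Section 4, the valuation case is due to Bazzoni and Salce \cite{BS}. The global statement is close to the results of \cite{Ba2} and \cite{HK} and may be derivable from them; we offer a direct proof and claim no priority for the statement.

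The diagram below displays the results for integrally closed domains. Valuation domains with value groups $\R$ and $\Q$ show that the upper and lower vertical arrows, respectively, cannot be reversed.
\[
\begin{array}{ccc}
\text{Strongly stable} & \Longleftrightarrow & \text{Bezout, finite character, strongly discrete}\\[2pt]
\Downarrow & & \\[2pt]
\text{Boole regular} & \Longleftrightarrow &
\begin{array}{c}\text{Bezout, finite character, complete value}\\ \text{groups at nonzero idempotent primes}\end{array}\\[8pt]
 & & \Downarrow\\[2pt]
 & & \text{Bezout, finite character}
\end{array}
\]

\section{Preliminaries}

For nonzero fractional ideals $I$ and $J$, write $(I:J):=\{x\in K : xJ\subseteq I\}$. The domain $R$ is \emph{Boole regular} if each nonzero ideal $I$ (equivalently, each nonzero fractional ideal) satisfies $I^{2}=cI$ for some $0\neq c\in K$. It is \emph{strongly stable} if each nonzero ideal $I$ has the form $c(I:I)$. It is \emph{strongly discrete} if $P\neq P^{2}$ for every nonzero prime $P$, and it has \emph{finite character} if no nonzero element lies in infinitely many maximal ideals. We denote by ${\mathcal F}_{OV}(R)$ the multiplicative semigroup of those rings between $R$ and $K$ that are fractional ideals of $R$.

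We take for granted the basic properties of localizations and valuations. In particular, an inclusion between $R$-submodules of $K$ may be tested at the maximal ideals, and the localization of a Bezout domain at a prime is a valuation domain. We also use two consequences of the determinant trick for a nonzero finitely generated ideal $I$ of $R$: the ring $(I:I)$ is integral over $R$, and $I^{2}=I$ implies $I=R$.

The first lemma removes the colon from the definition of strong stability.

\begin{lemma}\label{eq}
Let $I$ be a nonzero ideal of a domain $R$ and let $0\neq c\in K$. Then $I=c(I:I)$ if and only if $c\in I$ and $I^{2}=cI$.
\end{lemma}

\begin{proof}[\bf Proof]
If $I=c(I:I)$, then $c\in I$ and $I^{2}=c(I:I)I=cI$. Conversely, $c\in I$ gives $c(I:I)\subseteq I$, and $I^{2}=cI$ gives $c^{-1}I\subseteq(I:I)$.
\end{proof}

\begin{lemma}\label{primes}
Let $R$ be a Bezout domain, $P$ a prime ideal, and $M$ a maximal ideal containing $P$. Then $PR_{M}=PR_{P}$, and this ideal is idempotent if and only if $P$ is.
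\end{lemma}

\begin{proof}[\bf Proof]
Let $p\in P$ and $s\in R\setminus P$. Since $s\notin PR_{M}$ and $R_{M}$ is a valuation domain, $p/s\in R_{M}$. As $PR_{M}$ is prime, $p/s\in PR_{M}$. Thus $PR_{M}=PR_{P}$, whatever the choice of $M\supseteq P$. If this ideal is idempotent, then $P$ and $P^{2}$ agree locally at every maximal ideal, so they are equal. The converse is clear.
\end{proof}

\section{Strongly stable domains}

Here is the theorem of Kabbaj and Mimouni in its corrected form. It differs from \cite[Theorem 3.2]{KM1} only by the words ``strongly discrete'' in (i).

\begin{theorem}\label{main}
For an integrally closed domain $R$, the following are equivalent:\\
i) $R$ is Boole regular and strongly discrete;\\
ii) $R$ is Bezout, strongly discrete, and of finite character;\\
iii) $R$ is strongly stable.

Under these conditions, sending each fractional overring to its class is an isomorphism ${\mathcal F}_{OV}(R)\to{\mathcal S}(R)$.
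\end{theorem}

The proof rests on four lemmas. The first three give $(i)\Longrightarrow(ii)$ and make no use of strong discreteness.

\begin{lemma}\label{bez}
An integrally closed Boole regular domain $R$ is Bezout.
\end{lemma}

\begin{proof}[\bf Proof]
Let $I$ be a nonzero finitely generated ideal, with $I^{2}=cI$. Then $c^{-1}I\subseteq(I:I)=R$. So $c^{-1}I$ is a nonzero finitely generated idempotent ideal of $R$, and therefore equals $R$.
\end{proof}

\begin{lemma}\label{comax}
In a Bezout domain $R$, a nonzero element $a$ that lies in infinitely many maximal ideals has an infinite sequence of pairwise comaximal nonunit divisors.
\end{lemma}

\begin{proof}[\bf Proof]
For $x\in R$, let $\Omega(x)$ be the set of maximal ideals containing $a$ but not $x$. We claim that if $\Omega(x)$ is infinite, then there is an element $y$, comaximal with $x$, such that $(a,y)\neq R$ and $\Omega(xy)$ is infinite.

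Take distinct $M,N\in\Omega(x)$. Since $xN\not\subseteq M$, there is $u\in M$ with $1-u\in xN$. Then $xu\notin N$, so there is $w\in N$ with $1-w\in xuR$. The elements $x,u,w$ are pairwise comaximal. Hence $\Omega(x)=\Omega(xu)\cup\Omega(xw)$, and one of $u,w$ serves as $y$.

Apply the claim to $x=1$ to get $y_{1}$, and then to $x=y_{1}\cdots y_{n}$ to get $y_{n+1}$. Generators of the ideals $(a,y_{n})$ form the required sequence.
\end{proof}

\begin{lemma}\label{fc}
A Boole regular Bezout domain $R$ has finite character.
\end{lemma}

\begin{proof}[\bf Proof]
Otherwise, by Lemma~\ref{comax}, some $a\neq0$ has pairwise comaximal nonunit divisors $b_{1},b_{2},\dots$. Then
\[F:=\sum_{n\geq1}b_{n}^{-1}R\subseteq a^{-1}R\]
is a fractional ideal, so $F^{2}=cF$ for some $c$. A maximal ideal $M$ contains at most one $b_{n}$. Hence $FR_{M}$ is principal, and cancelling it gives $FR_{M}=cR_{M}$. Thus $F=cR$, and so $F=b_{1}^{-1}R+\dots+b_{n}^{-1}R$ for some $n$. For a maximal ideal $M$ containing $b_{n+1}$, this yields $b_{n+1}^{-1}\in FR_{M}=R_{M}$, a contradiction.
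\end{proof}

The fourth lemma is the local form of $(ii)\Longrightarrow(iii)$.

\begin{lemma}\label{val}
Let $I$ be a nonzero proper ideal of a valuation domain $V$, and set $Q:=\{x\in V: xI\neq I\}$. Then $Q$ is a nonzero prime ideal and $I=IV_{Q}$. If $Q\neq Q^{2}$, then $I=cV_{Q}$ for some $c\in I$, and hence $I^{2}=cI$.
\end{lemma}

\begin{proof}[\bf Proof]
The set $Q$ contains $0$ and is closed under multiplication by $V$, so it is an ideal of the valuation domain $V$. Its complement is multiplicatively closed and contains $1$, so $Q$ is prime. It contains $I$, because $x\notin xI$ for $0\neq x\in I$. Since $sI=I$ for $s\in V\setminus Q$, we have $I=IV_{Q}$.

Let $p\in Q\setminus Q^{2}$. By Lemma~\ref{primes}, $Q$ is the maximal ideal of $V_{Q}$. It equals $pV_{Q}$, since an element $x\in Q\setminus pV_{Q}$ would give $p\in xQ\subseteq Q^{2}$. Therefore $QI=pI\neq I$. Choose $c\in I\setminus QI$. An element $y\in I\setminus cV_{Q}$ would give $c\in yQ\subseteq QI$. So $I=cV_{Q}$.
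\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
$(i)\Longrightarrow(ii)$ Apply Lemmas~\ref{bez} and \ref{fc}.

$(ii)\Longrightarrow(iii)$ Let $I$ be a nonzero ideal. Fix $0\neq a\in I$, and let $M_{1},\dots,M_{n}$ be the maximal ideals containing $a$. For each $i$ there is $c_{i}\in I$ with
\[I^{2}R_{M_{i}}=c_{i}IR_{M_{i}}.\]
Indeed, if $I\not\subseteq M_{i}$, take any $c_{i}\in I\setminus M_{i}$. If $I\subseteq M_{i}$, apply Lemma~\ref{val} in $R_{M_{i}}$, which is strongly discrete by Lemma~\ref{primes}, and clear a denominator. Now write
\[(a,c_{1},\dots,c_{n})=cR.\]
Then $c\in I$, so $cI\subseteq I^{2}$. The reverse inclusion holds at $M_{i}$ because $c$ divides $c_{i}$. It holds at any other maximal ideal because $c$ divides $a$ and is therefore a unit there. So $I^{2}=cI$, and $I=c(I:I)$ by Lemma~\ref{eq}.

$(iii)\Longrightarrow(i)$ By Lemma~\ref{eq}, each nonzero ideal $I$ satisfies $I^{2}=cI$ with $0\neq c\in I$. So $R$ is Boole regular. If $I$ is proper, then $c\notin cI$, and so $I\neq I^{2}$.

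Finally, the map ${\mathcal F}_{OV}(R)\to{\mathcal S}(R)$ is multiplicative. It is injective, because an overring $T$ is recovered from any member $cT$ of its class as $(cT:cT)$. It is surjective by (iii).
\end{proof}

The next example shows that strong discreteness cannot be deleted from (i), and so refutes the original statement (cf.\ \cite{BS} and \cite[Remark 2.5]{KM3}).

\begin{example}\label{ex}
Let $(V,M)$ be the ring of a valuation $v$ with value group $\R$. For instance, take the least-exponent valuation on the quotient field of the group algebra $\Q[X^{r}:r\in\R]$. Then $M=M^{2}$. Given a nonzero ideal $I$, choose $c$ with $v(c)=\inf v(I\setminus\{0\})$. We have $I=cV$ if the infimum is attained, and $I=cM$ otherwise. In both cases $I^{2}=cI$.

Thus $V$ is integrally closed and Boole regular. It is not strongly discrete, and hence not strongly stable. Also, ${\mathcal S}(V)$ has two elements, while ${\mathcal F}_{OV}(V)=\{V\}$. The faulty step in \cite{KM1} is in Case 2 of the proof of Lemma 3.5 there: the equality $(V:V_{P})=P$ fails when $P$ is maximal.
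\end{example}

\section{Boole regular domains}

This section finds the condition that replaces strong discreteness when only Boole regularity is assumed. Nothing here is needed for Theorem~\ref{main}. We use completeness of ordered groups in the following form.

\begin{definition}
Let $\Gamma$ be a totally ordered abelian group. A nonempty subset $U$ is a \emph{Cauchy segment} if $\varepsilon+U\subsetneqq U$ for every $\varepsilon>0$ in $\Gamma$. The group $\Gamma$ is \emph{complete} if every Cauchy segment has an infimum in $\Gamma$.
\end{definition}

A Cauchy segment is closed upwards. It is also bounded below, being a proper subset when $\Gamma\neq0$.

\begin{theorem}\label{full}
For an integrally closed domain $R$, the following are equivalent:\\
i) $R$ is Boole regular;\\
ii) $R$ is Bezout of finite character, and $R_{M}$ is Boole regular for each maximal ideal $M$;\\
iii) $R$ is Bezout of finite character, and the value group of $R_{P}$ is complete for each nonzero idempotent prime $P$.
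\end{theorem}

Two more lemmas are required.

\begin{lemma}\label{complete}
The value group of a Boole regular valuation domain is complete.
\end{lemma}

\begin{proof}[\bf Proof]
Let $v$ be the valuation and $U$ a Cauchy segment. Then $I:=v^{-1}(U)\cup\{0\}$ is a nonzero fractional ideal. Write $I^{2}=cI$ and $\gamma:=v(c)$, so that $U+U=\gamma+U$. An element $u<\gamma$ of $U$ would give $u+U\subseteq\gamma+U\subsetneqq u+U$. A lower bound $\delta>\gamma$ of $U$ would give $U+U\subseteq\delta+U\subsetneqq\gamma+U$. Both are impossible, so $\gamma=\inf U$.
\end{proof}

In Section 3 the local solutions $c$ belonged to $I$, so the global inclusion $cI\subseteq I^{2}$ was automatic. The second lemma secures this inclusion in the one new case.

\begin{lemma}\label{lift}
Let $R$ be a Bezout domain of finite character, $M$ a maximal ideal, and $P\subseteq M$ an idempotent prime. Let $I$ be a nonzero ideal with $IR_{M}=cPR_{M}$, where $c\in R$. Then $scI\subseteq I^{2}$ for some $s\in R\setminus M$.
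\end{lemma}

\begin{proof}[\bf Proof]
For each of the finitely many maximal ideals $N\supseteq I$, we find $s_{N}\in R\setminus M$ with $s_{N}cI\subseteq I^{2}R_{N}$. The product of the $s_{N}$ then serves as $s$, since $I^{2}R_{N}=R_{N}$ for all other $N$.

If $P\not\subseteq N$, pick $p\in P\setminus N$. As $cp\in IR_{M}$, there is $s_{N}\in R\setminus M$ with $s_{N}cp\in I$. Then $s_{N}c\in IR_{N}$, which suffices.

If $P\subseteq N$, then $Q:=PR_{M}$ equals $PR_{N}$ by Lemma~\ref{primes}. Hence $IR_{N}\supseteq IQ=cQ^{2}=cQ$. So $I^{2}R_{N}\supseteq c^{2}Q\supseteq cI$, and we take $s_{N}:=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{full}]
Boole regularity passes to localizations, since their ideals are extended. So $(i)\Longrightarrow(ii)$ follows from Lemmas~\ref{bez} and \ref{fc}, and $(ii)\Longrightarrow(iii)$ follows from Lemma~\ref{complete}.

$(iii)\Longrightarrow(i)$ Let $I$ be a nonzero ideal. We first find, for each maximal ideal $M$, an element $c_{M}\in R$ with
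\begin{equation}\label{loc}
c_{M}I\subseteq I^{2}\subseteq c_{M}IR_{M}.
\end{equation}
If $I\not\subseteq M$, take $c_{M}\in I\setminus M$. Otherwise, let $Q$ be the prime of $R_{M}$ that Lemma~\ref{val} attaches to $IR_{M}$, and put $P:=Q\cap R$. Then $Q=PR_{M}=PR_{P}$, and $IR_{M}$ is an ideal of $R_{P}$. If it is a principal ideal of $R_{P}$, it has a generator in $I$, and this generator satisfies \eqref{loc}.

Suppose that it is not principal. By Lemmas~\ref{val} and \ref{primes}, $P$ is nonzero and idempotent. Let $v$ be the valuation of $R_{P}$ and $U:=v(IR_{M}\setminus\{0\})$. The set $U$ has no least element, and it is a Cauchy segment by the definition of $Q$. By (iii) it has an infimum, which is nonnegative and therefore equals $v(c)$ for some $c\in R$. Then $U=\{\gamma:\gamma>v(c)\}$, that is, $IR_{M}=cQ$. It follows that $I^{2}R_{M}=c^{2}Q=cIR_{M}$. So $c_{M}:=sc$ satisfies \eqref{loc}, with $s$ as in Lemma~\ref{lift}.

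Now fix $0\neq a\in I$, let $M_{1},\dots,M_{n}$ be the maximal ideals containing $a$, and write $(a,c_{M_{1}},\dots,c_{M_{n}})=dR$. By \eqref{loc}, $dI\subseteq I^{2}$, and the reverse inclusion holds at each $M_{i}$. It holds at the remaining maximal ideals because $d$ is a unit there. Hence $I^{2}=dI$.
\end{proof}

In dimension one the criterion becomes explicit.

\begin{corollary}
A one-dimensional integrally closed domain $R$ is Boole regular if and only if it is Bezout of finite character and, for each maximal ideal $M$, the value group of $R_{M}$ is isomorphic to $\Z$ or $\R$ as an ordered group.
\end{corollary}

\begin{proof}[\bf Proof]
By Theorem~\ref{full}, we may assume that $R$ is Bezout of finite character. The value group $\Gamma$ of $R_{M}$ has rank one, so we may regard it as a cyclic or dense subgroup of $\R$. By Lemma~\ref{primes}, $M$ is idempotent exactly when $\Gamma$ is dense. In that case $\{\gamma\in\Gamma:\gamma>r\}$ is a Cauchy segment for each $r\in\R$, and it has an infimum in $\Gamma$ only if $r\in\Gamma$. So a dense $\Gamma$ is complete if and only if $\Gamma=\R$, and Theorem~\ref{full} applies.
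\end{proof}

\end{document}
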